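\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=3.2cm]{geometry}

\title{A list alignment method applied to star edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par\noindent\textbf{Proof of #1.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chs}{\chi'_s}
\newcommand{\lchs}{\mathrm{ch}'_s}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pass}{\mathrm{pass}}
\newcommand{\Align}{\textsc{Align}}

\begin{document}

\maketitle

\begin{abstract}
  Using an arithmetic construction, Dvo\v{r}\'ak, Mohar and \v{S}\'amal
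  proved that graphs of maximum degree $\Delta$ have star edge-colorings
  with $\Delta^{1+o(1)}$ colors, and they asked how the list version of
  the problem compares with the ordinary one. For lists, the known
  bounds come from the local lemma and from entropy compression, and
  they are of order $\Delta^{3/2}$.

  We close this polynomial gap. We give a general algorithm that
  arranges the lists of a graph in tuples, so that adjacent tuples
  disagree on the position of only logarithmically many colors, however
  large the graph is. As a consequence, every graph of maximum degree
  $\Delta$ has list star chromatic index
  $O(\chs(K_{\Delta+1})\log^4\Delta)$, where $\chs$ is the star
  chromatic index. This is at most $\Delta\cdot 2^{O(\sqrt{\log\Delta})}$,
  and the exponent of $\Delta$ is best possible.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma~\cite{EL75} and the entropy compression
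arguments that grew out of the work of Moser and Tardos~\cite{MT10}
usually color a graph from arbitrary lists as easily as from a common
palette. For some coloring problems, however, the best known colorings
are not random but algebraic, and then they depend on the names of the
colors. The classical way to carry such a coloring over to lists is to
give every color a random name, and to let each vertex pick from its
list a color bearing the name it needs (see for instance
Alon~\cite{Alo92}). This costs a factor logarithmic in the
\emph{order} of the graph. The local lemma does not turn it into a
function of the degree, because one color may belong to arbitrarily
many lists. This is the difficulty behind the conjecture of Alon and
Krivelevich~\cite{AK98} that bipartite graphs of maximum degree
$\Delta$ are $O(\log\Delta)$-choosable, which was recently disproved by
Yu and Yu~\cite{YY26}. A similar need to coordinate the lists of a graph
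of unbounded order appears in the work of Zhang~\cite{Zha26} on list
packing.

We show that the dependence on the order disappears if a color is
allowed to have different names at different vertices, provided that
two adjacent vertices seldom disagree. The local lemma can then be used
to make the remaining disagreements harmless. We apply this to star
edge-coloring, where the known bounds with and without lists differed by
a factor $\Delta^{1/2-o(1)}$.

Section~\ref{sec:star} presents that problem and proves our bound,
assuming one general theorem on lists. Section~\ref{sec:method} states
this theorem and describes the algorithm that proves it, and
Section~\ref{sec:psd} establishes the invariant on which the algorithm
relies. All graphs are finite and simple. We write $[n]$ for
$\{1,\ldots,n\}$, $\log$ for the logarithm in base $2$, and $z_+$ for
$\max\{z,0\}$.

\section{Star edge-coloring of graphs}\label{sec:star}

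A \emph{star edge-coloring} is a proper edge-coloring in which no path
and no cycle with four edges is bicolored. The \emph{star chromatic
index} $\chs(G)$ is the least number of colors in such a coloring of
$G$. The \emph{list star chromatic index} $\lchs(G)$ is the least $k$
such that, whenever every edge $e$ is given a list $L(e)$ of at least
$k$ colors, $G$ has a star edge-coloring in which every edge takes a
color from its own list. If $G$ has maximum degree $\Delta$, then
$\Delta\le\chs(G)\le\lchs(G)$.

Liu and Deng~\cite{LD08} introduced the star chromatic index and proved
that it is $O(\Delta^{3/2})$. Dvo\v{r}\'ak, Mohar and
\v{S}\'amal~\cite{DMS13} went far below this bound. From Behrend-type
sets with no three-term arithmetic progression~\cite{Beh46}, they
obtained
\begin{equation}\label{eq:dms}
  \chs(K_q)\le q\cdot 2^{O(\sqrt{\log q})},
\end{equation}
and they showed that every graph of maximum degree $\Delta$ satisfies
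$\chs(G)\le\chs(K_{\Delta+1})\cdot O((\log\Delta/\log\log\Delta)^2)$.
They also raised the list version of the problem, and asked whether
$\lchs$ and $\chs$ are always equal. Lists have since been studied
mostly for sparse graphs; for instance Lu\v{z}ar, Mockov\v{c}iakov\'a
and Sot\'ak~\cite{LMS19} proved that $\lchs(G)\le 7$ when $\Delta\le3$
(see the survey~\cite{LS20}). For general graphs, the best previous
bound that we know of is $\lchs(G)\le(2\sqrt2+o(1))\Delta^{3/2}$,
obtained by Cai, Yang and Yu~\cite{CYY19} with entropy compression.

We prove that lists cost at most a polylogarithmic factor in the worst
case.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that every graph $G$ of maximum
  degree $\Delta\ge2$ satisfies
  \[ \lchs(G)\le C\,\chs(K_{\Delta+1})\,\log^4\Delta. \]
\end{theorem}

Together with~(\ref{eq:dms}) and $\chs(G)\ge\Delta$, this determines
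the growth exponent of the list star chromatic index.

\begin{corollary}\label{cor:main}
  Every graph $G$ of maximum degree $\Delta\ge 2$ satisfies
  $\lchs(G)\le\Delta\cdot2^{O(\sqrt{\log\Delta})}$. In particular,
  $\lchs(G)\le\chs(G)^{1+o(1)}$ as $\Delta\to\infty$.
\end{corollary}

Thus the two parameters have the same exponent on every graph of large
maximum degree. Our results do not decide the exact equality question
of~\cite{DMS13}.

\subsection{The construction}\label{ssec:construction}

Let $G$ be a graph of maximum degree $\Delta$. Two distinct edges are
\emph{close} if an end of one is adjacent to an end of the other. In
particular, two edges sharing a vertex are close. Let $H$ be the graph
on $E(G)$ in which close edges are adjacent. Its maximum degree is at
most $2\Delta^2$, and every proper vertex-coloring of $H$ is a star
edge-coloring of $G$. Hence $\lchs(G)\le2\Delta^2+1$ by greedy coloring,
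and by adjusting $C$ we may assume that $\Delta$ is large. Set
\[
  q=\Delta+1,\qquad s=9\log\Delta,\qquad m=\lceil60\log\Delta\rceil,
  \qquad t=18m^3+1,
\]
and assume that $t\le\Delta$. The coloring is built in four steps.

\paragraph{Step 1: types.}
Take a star edge-coloring $\varphi$ of the complete graph on $[q]$ with
$\chs(K_q)$ colors. Extend it to the diagonal by giving the $q$ values
$\varphi(x,x)$ new and pairwise distinct colors. We call the values of
$\varphi$ \emph{types}, to distinguish them from the colors in the
lists, and we identify them with $[p]$, where $p=\chs(K_q)+q$. Since
$\Delta\le\chs(K_q)\le\binom q2$, we have $p\le3\chs(K_q)$ and
$p\le\Delta^2$.

\paragraph{Step 2: blocks.}
Let $n=pt\le\Delta^3$. Suppose that every edge $e$ of $G$ has a list
$L(e)$ of size at least
\begin{equation}\label{eq:size}
  n(1+36\ln\Delta).
\end{equation}
We apply Theorem~\ref{thm:align} of Section~\ref{sec:method} to $H$,
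with $D=2\Delta^2$ and with the $n$ positions identified with
$[p]\times[t]$. The quantity $\Lambda$ of that theorem is at most
$\Delta^9$, so the lists are large enough. We obtain injections
$c_e:[p]\times[t]\to L(e)$ such that, for any two close edges $e$ and
$f$, at most $s$ colors occur in $c_e$ and $c_f$ at different positions.
For a type $\alpha$, define the \emph{block}
\[ B_e(\alpha)=\{c_e(\alpha,i): i\in[t]\}. \]
The blocks of $e$ are disjoint subsets of $L(e)$ of size $t$. For any
two close edges $e$ and $f$,
\begin{equation}\label{eq:blocks}
  \big|\{(\alpha,\beta):\ \alpha\ne\beta,\
  B_e(\alpha)\cap B_f(\beta)\ne\emptyset\}\big|\le s,
\end{equation}
since each such pair accounts for a different one of these colors.

\paragraph{Step 3: labels.}
As in the reduction to complete graphs of~\cite{DMS13}, we pull
$\varphi$ back to $G$ through a labeling $x:V(G)\to[q]$. It matters
here that the labeling is chosen \emph{after} the blocks. Given $x$, the
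\emph{type} of an edge $e=uv$ is $\varphi(x_u,x_v)$, and we let
$B(e)=B_e(\varphi(x_u,x_v))$.

Two close edges $e$ and $f$ are \emph{linked} if they have the same type
or if $B(e)\cap B(f)\neq\emptyset$. They are \emph{crossed} if they are
linked and have different types. A \emph{bridge over $e=uv$} is a path
$yuvz$ on four distinct vertices such that $yu$ and $vz$ are crossed.
Its \emph{ends} are $y$ and $z$. The labeling is \emph{good} if the
following hold for every edge $e=uv$.
\begin{enumerate}[(a)]
\item Every vertex $w\in N(u)\cup N(v)$, including $u$ and $v$, is
  incident with at most $m+1$ edges linked with $e$.
\item There are at most $4m^2$ bridges over $e$.
\end{enumerate}
We fix a good labeling, which exists by Lemma~\ref{lem:good} below.

\paragraph{Step 4: colors.}
Define a digraph $\Gamma$ on $E(G)$ with an arc from $e$ to $f\ne e$ in
each of the following cases.
\begin{enumerate}[Rule 1:]
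\item The edges $e$ and $f$ share a vertex and are linked.
\item For some edge $g$, Rule 1 gives arcs from $e$ to $g$ and from $g$
  to $f$.
\item The edge $f$ is linked with $e$ and is incident with an end of a
  bridge over $e$.
\end{enumerate}
Choose $\sigma(e)\in B(e)$ for every edge $e$, so that
$\sigma(e)\ne\sigma(f)$ for every arc $(e,f)$ of $\Gamma$. This is
possible by Lemma~\ref{lem:degenerate} below.

\bigskip
\begin{proofof}{Theorem~\ref{thm:main}}
  Given lists of size at least~(\ref{eq:size}), the four steps produce a
  coloring $\sigma$ with $\sigma(e)\in L(e)$ for every edge $e$. It is a
  star edge-coloring by Lemma~\ref{lem:star} below. Finally,
  $n=pt=O(\chs(K_q)\log^3\Delta)$, so~(\ref{eq:size}) is
  $O(\chs(K_q)\log^4\Delta)$.
\end{proofof}

\subsection{Analysis of the construction}

We need two properties of the types.

\begin{lemma}\label{lem:types}
  \begin{enumerate}[(i)]
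  \item For every $x\in[q]$, the map $y\mapsto\varphi(x,y)$ is injective.
  \item If $x_0,\ldots,x_4\in[q]$ satisfy
    $\varphi(x_0,x_1)=\varphi(x_2,x_3)=\alpha$ and
    $\varphi(x_1,x_2)=\varphi(x_3,x_4)=\beta$, then $\alpha=\beta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) holds because $\varphi$ is proper and the diagonal types are
  new. For (ii), suppose that $\alpha\ne\beta$. If $\alpha$ is a diagonal
  type, then $x_0=x_1=x_2=x_3$ and thus $\beta=\alpha$. By symmetry,
  neither type is diagonal, so $x_i\ne x_{i+1}$ for all $i$. We also have
  $x_i\ne x_{i+2}$, since $\alpha\ne\beta$. If $x_0=x_3$, then (i) gives
  $x_1=x_2$. Hence $x_0\ne x_3$, and likewise $x_1\ne x_4$. Therefore
  $x_0x_1x_2x_3x_4$ is a bicolored path or cycle with four edges in
  $K_q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
  There is a good labeling.
\end{lemma}

\begin{proof}
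  Choose the labels independently and uniformly in $[q]$. We use twice
  the following form of the union bound (the disjointness lemma of
  Erd\H{o}s and Tetali~\cite{ET90}). If the probabilities of some events
  sum to at most $\mu$, then the probability that $m$ mutually
  independent ones among them all occur is at most $\mu^m/m!$. When
  $\mu\le1+s$, we have $m\ge6\mu$, and so
  \begin{equation}\label{eq:tail}
    \frac{\mu^m}{m!}\le\Big(\frac{\mathrm{e}\mu}{m}\Big)^m\le2^{-m}
    \le\Delta^{-60}.
  \end{equation}
  For an edge $e=uv$, we consider two kinds of bad events.

  \begin{itemize}
  \item For $w\in N(u)\cup N(v)$, let $\mathcal A(e,w)$ be the event that
    at least $m$ edges $wz$ with $z\notin\{u,v\}$ are linked with $e$.

    Condition on $x_u$, $x_v$ and $x_w$, which fixes the type of $e$.
    Each edge $wz$ under consideration is close to $e$.
    By~(\ref{eq:blocks}), there are at most $1+s$ types of $wz$ for which
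    it is linked with $e$. By Lemma~\ref{lem:types}(i), each of them
    arises from at most one value of $x_z$. So $wz$ is linked with $e$
    with probability at most $(1+s)/q$, independently for different $z$.
    There are at most $\Delta$ such edges, and~(\ref{eq:tail}) gives
    $\Pr(\mathcal A(e,w))\le\Delta^{-60}$.

  \item Let $\mathcal B(e)$ be the event that there are $m$ bridges over
    $e$ whose $2m$ ends are distinct.

    Condition on $x_u$ and $x_v$, and consider a path $yuvz$ on four
    distinct vertices. The edges $yu$ and $vz$ are close.
    By~(\ref{eq:blocks}) and Lemma~\ref{lem:types}(i), they are crossed
    for at most $s$ values of $(x_y,x_z)$. So the path is a bridge with
    probability at most $s/q^2$, and these events are mutually
    independent for paths with disjoint pairs of ends. There are at most
    $\Delta^2$ such paths, and~(\ref{eq:tail}) gives
    $\Pr(\mathcal B(e))\le\Delta^{-60}$.
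  \end{itemize}

  Let $\mathcal E(e)$ be the union of $\mathcal B(e)$ and of the events
  $\mathcal A(e,w)$. It has probability at most
  $(2\Delta+1)\Delta^{-60}$, and it is determined by the labels of the
  vertices at distance at most $2$ from $\{u,v\}$. It can share a
  variable with $\mathcal E(f)$ only if $f$ has an end at distance at
  most $4$ from $\{u,v\}$, and there are at most $4\Delta^5$ such edges
  $f$. By the local lemma (Theorem~\ref{thm:lll}), some labeling avoids
  every event $\mathcal E(e)$.

  This labeling satisfies (a), since at most two edges at $w$ have their
  other end in $\{u,v\}$. For (b), take a maximal family of bridges over
  $e$ with pairwise disjoint pairs of ends. It has at most $m-1$ members,
  so there is a set of at most $2(m-1)$ vertices that contains an end of
  every bridge over $e$. By (a), applied to the edge $yu$ and the vertex
  $v$, a given vertex $y$ lies in at most $m+1$ bridges of the form
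  $yuvz$. By symmetry, every vertex is an end of at most $2(m+1)$ bridges
  over $e$. There are thus at most $4(m-1)(m+1)\le4m^2$ bridges over $e$.
\end{proof}

An edge may be crossed with many others, and we have no good bound on
the in-degrees of $\Gamma$. This is why Rule 3 charges a crossed pair to
the edge that lies between its two members: bounding the out-degrees is
enough.

\begin{lemma}\label{lem:degenerate}
  The choice required in Step 4 is possible.
\end{lemma}

\begin{proof}
  By (a) and (b), Rules 1, 2 and 3 give respectively at most $2(m+1)$,
  $4(m+1)^2$ and $4m^2\cdot2(m+1)$ arcs leaving a given edge. The total is
  $8m^3+12m^2+10m+6\le9m^3$. Hence every nonempty subgraph of the
  underlying graph of $\Gamma$ has a vertex of degree at most $18m^3$.
  As every block has $t=18m^3+1$ colors, this graph can be colored
  greedily from the blocks $B(e)$.
\end{proof}

\begin{lemma}\label{lem:star}
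  The coloring $\sigma$ is a star edge-coloring of $G$.
\end{lemma}

\begin{proof}
  Two close edges with the same color are linked, because their blocks
  intersect. By Rule 1, the coloring is therefore proper.

  Let $v_0v_1v_2v_3v_4$ be a path, or a cycle with $v_4=v_0$, and write
  $e_i=v_{i-1}v_i$. Suppose that $\sigma(e_1)=\sigma(e_3)$ and
  $\sigma(e_2)=\sigma(e_4)$. Then $e_1$ is linked with $e_3$, and $e_2$ is
  linked with $e_4$. There are three cases.
  \begin{itemize}
  \item If $e_1$ and $e_3$ have different types, then $v_0v_1v_2v_3$ is a
    bridge over $e_2$, and $e_4$ is incident with its end $v_3$. Rule 3
    gives an arc from $e_2$ to $e_4$.
  \item If $e_2$ and $e_4$ have different types, then symmetrically Rule 3
    gives an arc from $e_3$ to $e_1$.
  \item Otherwise, all four edges have the same type by
    Lemma~\ref{lem:types}(ii). Rule 1 gives arcs from $e_1$ to $e_2$ and
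    from $e_2$ to $e_3$, so Rule 2 gives an arc from $e_1$ to $e_3$.
  \end{itemize}
  In each case an arc of $\Gamma$ joins two edges of the same color, a
  contradiction.
\end{proof}

\section{General method}\label{sec:method}

We now prove the theorem used in Step 2. From here on, $H$ is an
arbitrary graph and each vertex $v$ has a finite list $L(v)$. An
\emph{$n$-arrangement} is a family of injections $c_v:[n]\to L(v)$, one
for each vertex. The elements of $[n]$ are called \emph{positions}. A
color $c$ \emph{clashes} on an edge $uv$ if $c=c_u(i)=c_v(j)$ for two
different positions $i$ and $j$.

\begin{theorem}\label{thm:align}
  Let $H$ be a graph of maximum degree at most $D$, let $n\ge1$ be an
  integer, and set
  \[ \Lambda=(D+1)\binom{n+2}{2}. \]
  If every list has size at least $n+4n\ln\Lambda$, then there is an
  $n$-arrangement in which at most $\log\Lambda$ colors clash on each
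  edge.
\end{theorem}

\begin{remark}
  Clashes cannot be excluded altogether with lists of this size. In a
  bipartite graph, a $2$-arrangement with no clash yields a proper
  coloring: one side uses position $1$ and the other uses position $2$.
  With lists of size $O(\log D)$, this would contradict the theorem of Yu
  and Yu~\cite{YY26}.
\end{remark}

Components can be treated separately, so we assume that $H$ is
connected.

\subsection{Description of Algorithm \Align}

The algorithm examines the colors one at a time. A vertex that has the
current color in its list either puts it in one of its free positions or
passes. The state consists of the following data.
\begin{itemize}
\item For each vertex $v$, the set $F_v\subseteq[n]$ of its free
  positions. We write $r_v=|F_v|$.
\item For each vertex $v$, a \emph{credit} $a_v>0$. It increases when $v$
  fills a position and decreases when $v$ passes.
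\item For each edge $uv$, a \emph{weight} $b_{uv}\ge1$. It doubles
  whenever a color clashes on $uv$.
\end{itemize}
Credits and weights are stored in the symmetric matrix $M$, indexed by
$V(H)$, with
\[
  M_{vv}=a_v-1,\qquad M_{uv}=-b_{uv}\ \text{ if } uv\in E(H),
\]
and with all other entries zero. For large $\mu$, the matrix $\mu I-M$
is nonnegative and irreducible. By the Perron--Frobenius theorem, the
least eigenvalue of $M$ thus has an eigenvector $\psi$ with positive
entries. We set
\begin{equation}\label{eq:pw}
  \pi_v=a_v\psi_v^2,\qquad w_{uv}=b_{uv}\psi_u\psi_v\quad(uv\in E(H)).
\end{equation}

Given the current color $c$, let $U$ be the set of vertices $v$ with
$c\in L(v)$ and $F_v\ne\emptyset$. A \emph{move} is a map $\tau$ on $U$
with $\tau(v)\in F_v\cup\{\pass\}$ for all $v\in U$. Let $T(\tau)$ be the
set of vertices of $U$ that do not pass, and let $X(\tau)$ be the set of
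edges $uv$ with $u,v\in T(\tau)$ and $\tau(u)\ne\tau(v)$. The
\emph{value} of the move is
\[
  \val(\tau)=\sum_{v\in T(\tau)}\frac{\pi_v}{r_v}-\sum_{uv\in X(\tau)}w_{uv}.
\]
At each iteration, the algorithm plays a move of maximum value.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \LinesNumbered
  \SetKwInOut{Input}{Input}
  \SetKwInOut{Output}{Output}
  \Input{$H$, the lists $L(v)$, and the integers $D$ and $n$.}
  \Output{The maps $c_v$.}
  $F_v\gets[n]$ and $a_v\gets D+1$ for every vertex $v$\;
  $b_{uv}\gets1$ for every edge $uv$\;
  \For{each color $c\in\bigcup_vL(v)$}{
    Compute $U$, $\psi$, $\pi$ and $w$\;
    Choose a move $\tau$ of maximum value\;
    \For{$v\in T(\tau)$}{
      $a_v\gets(1+2/r_v)\,a_v$\;
      $c_v(\tau(v))\gets c$ and $F_v\gets F_v\setminus\{\tau(v)\}$\;
    }
    \lFor{$v\in U\setminus T(\tau)$}{$a_v\gets(1-\frac1{4n})\,a_v$}
    \lFor{$uv\in X(\tau)$}{$b_{uv}\gets2\,b_{uv}$}
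  }
  \Return $(c_v)_{v\in V(H)}$\;
  \caption{\Align}
\end{algorithm}

\subsection{Algorithm analysis}

A potential summed over all the vertices would give bounds that depend
on the order of $H$. Instead, we maintain a matrix inequality, in the
spirit of the barrier method of Batson, Spielman and
Srivastava~\cite{BSS12}. The following lemma is proved in
Section~\ref{sec:psd}.

\begin{lemma}\label{lem:psd}
  At the start of Algorithm \Align{} and after each iteration of its main
  loop, the matrix $M$ is positive semidefinite.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:align}}
  The credit of a vertex increases only at line 7, and at most once for
  each value of $r_v$. Moreover, $\prod_{r=1}^n(1+2/r)=\binom{n+2}2$. If
  $v$ has passed $P_v$ times, we therefore have
  \begin{equation}\label{eq:credit}
    a_v\le\Lambda\Big(1-\frac1{4n}\Big)^{P_v}
    \le\Lambda\exp\Big(-\frac{P_v}{4n}\Big).
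  \end{equation}

  By Lemma~\ref{lem:psd}, the diagonal entries of $M$ are nonnegative.
  So $a_v\ge1$, and~(\ref{eq:credit}) gives $P_v\le4n\ln\Lambda$. Suppose
  that $v$ still has a free position at the end. Then $v$ belonged to $U$
  for every color of its list, and it used at most $n-1$ of these colors.
  Hence $|L(v)|\le n-1+4n\ln\Lambda$, contrary to the hypothesis. So every
  map $c_v$ is defined on all of $[n]$. It is injective because each color
  is examined once.

  A color clashes on $uv$ exactly when $uv\in X(\tau)$ in the iteration
  of that color. If $j$ colors clash on $uv$, then the final weight is
  $b_{uv}=2^j$. By Lemma~\ref{lem:psd}, the $2\times2$ principal minors of
  $M$ are nonnegative, so
  \[ b_{uv}^2\le(a_u-1)(a_v-1)\le\Lambda^2. \]
  Hence $j\le\log\Lambda$.
\end{proofof}

\section{Preserving the invariant}\label{sec:psd}

This section proves Lemma~\ref{lem:psd}. Consider one iteration, and
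suppose that $M$ is positive semidefinite at its start. The symbols
$F_v$, $r_v$, $a_v$, $b_{uv}$, $\pi_v$ and $w_{uv}$ denote the values at
that time. Let $\tau$ be the chosen move, and write $T=T(\tau)$ and
$X=X(\tau)$.

We draw two consequences from the optimality of $\tau$. The first one
bounds the cost of the clashes.

\begin{claim}\label{cl:local}
  For every $v\in T$, we have $\sum_{u:\,uv\in X}w_{uv}\le\pi_v/r_v$.
\end{claim}

\begin{proof}
  Otherwise, letting $v$ pass would increase the value.
\end{proof}

The second one says that every set of vertices makes progress, unless it
has a heavy boundary. We compare $\tau$ with moves that offer one common
position to a whole set, as with the expansion moves of Boykov, Veksler
and Zabih~\cite{BVZ01}. For $S\subseteq U$ and $v\in S$, let
\[ \partial_S(v)=\sum_{u\in N(v)\cap(U\setminus S)}w_{uv}. \]

\begin{claim}\label{cl:sets}
  For every $S\subseteq U$,
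  \[
    \sum_{v\in S\cap T}\frac{\pi_v}{r_v}\ \ge\
    \sum_{v\in S}\Big(\frac{\pi_v}{n}-\partial_S(v)\Big)_+ .
  \]
\end{claim}

\begin{proof}
  For $j\in[n]$, define a move $\tau_j$ that agrees with $\tau$ outside
  $S$. A vertex $v\in S$ takes position $j$ if $j\in F_v$ and
  $\pi_v/r_v>\partial_S(v)$, and it passes otherwise.

  The sets $X(\tau_j)$ and $X$ contain the same edges with both ends
  outside $S$, and no edge of $X(\tau_j)$ has both ends in $S$. The
  remaining edges of $X(\tau_j)$ at a vertex $v\in S\cap T(\tau_j)$ cost
  at most $\partial_S(v)$ in total. Hence
  \[
    \val(\tau)\ \ge\ \val(\tau_j)\ \ge\ \val(\tau)
    -\sum_{v\in S\cap T}\frac{\pi_v}{r_v}
    +\sum_{v\in S:\ j\in F_v}\Big(\frac{\pi_v}{r_v}-\partial_S(v)\Big)_+ .
  \]
  Average this inequality over $j\in[n]$. A vertex $v\in S$ appears in the
  last sum for $r_v$ values of $j$. Since $r_v\le n$, its average
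  contribution is
  \[
    \Big(\frac{\pi_v}{n}-\frac{r_v}{n}\,\partial_S(v)\Big)_+\ \ge\
    \Big(\frac{\pi_v}{n}-\partial_S(v)\Big)_+ .
  \]
  The claim follows.
\end{proof}

We pass from sets to functions by integrating over level sets, as in
proofs of the discrete Cheeger inequality (see~\cite{Chu97}). For
$g:V(H)\to\mathbb R$, let
\[ \mathcal D(g)=\sum_{uv\in E(H)}w_{uv}(g_u-g_v)^2. \]

\begin{claim}\label{cl:functions}
  For every $g:V(H)\to[0,\infty)$,
  \[
    \sum_{v\in T}\frac{\pi_v}{r_v}\,g_v^2\ \ge\
    \frac1{4n}\sum_{v\in U}\pi_vg_v^2-\mathcal D(g).
  \]
\end{claim}

\begin{proof}
  Apply Claim~\ref{cl:sets} to $S_\theta=\{v\in U:g_v^2>\theta\}$ and
  integrate over $\theta>0$. This gives
  \begin{equation}\label{eq:coarea}
    \sum_{v\in T}\frac{\pi_v}{r_v}\,g_v^2\ \ge\ \sum_{v\in U}
    \int_0^{g_v^2}\Big(\frac{\pi_v}{n}-\partial_{S_\theta}(v)\Big)_+\,d\theta .
  \end{equation}
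  Fix $v\in U$, and let $N^-(v)=\{u\in N(v):g_u<g_v/2\}$. If
  $\theta<g_v^2/4$, then every neighbor of $v$ in $U\setminus S_\theta$
  belongs to $N^-(v)$. The integrand is nonnegative, so we may restrict the
  integral to $\theta<g_v^2/4$. It is therefore at least
  \[
    \frac{g_v^2}{4}\Big(\frac{\pi_v}{n}-\sum_{u\in N^-(v)}w_{uv}\Big)
    \ \ge\ \frac{\pi_vg_v^2}{4n}-\sum_{u\in N^-(v)}w_{uv}(g_v-g_u)^2,
  \]
  where we used that $g_v-g_u>g_v/2$ for $u\in N^-(v)$. We cannot have both
  $u\in N^-(v)$ and $v\in N^-(u)$. So, when we sum over $v\in U$
  in~(\ref{eq:coarea}), each term of $\mathcal D(g)$ is subtracted at most
  once.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:psd}}
  Initially $M=D\,I-A$, where $A$ is the adjacency matrix of $H$. This
  matrix is positive semidefinite because $H$ has maximum degree at most
  $D$.

  Now consider an iteration as above, and let $M'$ be the matrix at its
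  end. We must show that $f^{\mathsf T}M'f\ge0$ for every vector $f$. The
  off-diagonal entries of $M'$ are nonpositive, so replacing $f$ by $|f|$
  does not increase $f^{\mathsf T}M'f$. We may thus write $f_v=\psi_vg_v$
  with $g_v\ge0$.

  Let $\lambda\ge0$ be the least eigenvalue of $M$. Multiplying the
  $v$-th row of $M\psi=\lambda\psi$ by $\psi_v$, we get
  $M_{vv}\psi_v^2=\lambda\psi_v^2+\sum_{u\in N(v)}w_{uv}$. This yields the
  usual ground state identity
  \begin{equation}\label{eq:ground}
    f^{\mathsf T}Mf=\sum_vM_{vv}\psi_v^2g_v^2-2\sum_{uv\in E(H)}w_{uv}g_ug_v
    =\lambda\sum_v\psi_v^2g_v^2+\mathcal D(g)\ \ge\ \mathcal D(g).
  \end{equation}
  By~(\ref{eq:pw}) and the updates made by the algorithm,
  \[
    f^{\mathsf T}M'f-f^{\mathsf T}Mf
    =2\sum_{v\in T}\frac{\pi_v}{r_v}\,g_v^2
    -\frac1{4n}\sum_{v\in U\setminus T}\pi_vg_v^2
    -2\sum_{uv\in X}w_{uv}g_ug_v .
  \]
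  Both ends of an edge of $X$ lie in $T$, so Claim~\ref{cl:local} gives
  \[
    2\sum_{uv\in X}w_{uv}g_ug_v\le\sum_{uv\in X}w_{uv}(g_u^2+g_v^2)
    \le\sum_{v\in T}\frac{\pi_v}{r_v}\,g_v^2 .
  \]
  Combining the last two displays with~(\ref{eq:ground}), we obtain
  \[
    f^{\mathsf T}M'f\ \ge\ \mathcal D(g)+\sum_{v\in T}\frac{\pi_v}{r_v}\,g_v^2
    -\frac1{4n}\sum_{v\in U}\pi_vg_v^2 .
  \]
  The right-hand side is nonnegative by Claim~\ref{cl:functions}.
\end{proofof}

\section{Conclusion}

Let $h(\Delta)$ and $h_\ell(\Delta)$ be the largest values of $\chs$ and
of $\lchs$ among graphs of maximum degree $\Delta$.
Theorem~\ref{thm:main} gives
\[ h(\Delta)\le h_\ell(\Delta)\le C\,h(\Delta)\log^4\Delta . \]
The arithmetic construction behind~(\ref{eq:dms}) is used only to deduce
Corollary~\ref{cor:main}. Any better star edge-coloring of complete
graphs therefore carries over to lists and to all graphs, with the same
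polylogarithmic loss. We have not tried to optimize the power of the
logarithm, and we do not know whether $h_\ell(\Delta)=O(h(\Delta))$. Our
argument also says nothing on whether $h(\Delta)$ is linear, which is
another question of~\cite{DMS13}.

Theorem~\ref{thm:align} does not refer to star edge-colorings, and it
may help with other problems whose best colorings are algebraic. What
our application needs is a coloring that can be randomized locally once
the lists are arranged, here by means of the labels. It would be
interesting to do without this randomization, and to decide whether
$\lchs(G)\le\chs(G)\,(\log\Delta)^{O(1)}$ holds for each graph $G$.

\appendix

\section{The local lemma}

The proof of Lemma~\ref{lem:good} uses the symmetric local lemma in the
following form.

\begin{theorem}[Erd\H{o}s and Lov\'asz~\cite{EL75}; see {\cite[Chapter~5]{AS16}}]\label{thm:lll}
  Consider finitely many events, each determined by a set of variables
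  from a family of independent random variables. Suppose that each event
  has probability at most $\rho$ and shares a variable with at most $d$
  other events. If $\mathrm{e}\,\rho\,(d+1)\le1$, then with positive
  probability none of the events occurs.
\end{theorem}

\end{document}
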